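\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ybr}{Y_{\mathrm{br}}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
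\newcommand{\fw}{\mathfrak{w}}

\begin{document}

\title{Holomorphic differentials of general $p$-group covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, and let $X\to Y$ be a totally ramified cover of curves over $k$ whose Galois group $G$ is a $p$-group. We decompose the $kG$-module $\HH^0(X,\Omega_{X/k})$ when the cover is general and has large conductors. For non-cyclic elementary abelian $G$ the answer is complete, for every $p$ and every $Y$. There are trivial modules, augmentation ideals and free modules, with explicit multiplicities, and each branch point contributes exactly one further indecomposable summand, whose dimension grows linearly with the conductor. Up to a summand of bounded dimension, we obtain a decomposition of the same shape for every non-cyclic $p$-group when $p$ is odd, and for every $2$-group with non-cyclic center.
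\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let a finite group $G$ act faithfully on a smooth projective irreducible curve $X$ over an algebraically closed field $k$. Hecke asked in \cite{Hecke} how the space $\HH^0(X,\Omega_{X/k})$ of holomorphic differentials breaks up into indecomposable $kG$-modules. Chevalley and Weil \cite{CW} gave the answer when $\#G$ is invertible in $k$.

From here on, $k$ has characteristic $p>0$. Hecke's problem is well understood for tame and weak ramification \cite{Kani,Nakajima,Kock}, and for groups with cyclic Sylow $p$-subgroups \cite{VM,BCK}. For other covers much less is known. Two lines of work are closest to ours.

Bleher and Camacho \cite{BC} solved the problem for totally ramified Klein four covers of $\mathbb{P}^1_k$ in characteristic two, and found indecomposable summands of unbounded dimension. Bleher and Bustos Gonzalez \cite{BB} extended this to a class of $A_4$-covers. These groups have tame representation type, and both articles work with the list of all indecomposable modules. No such list can be expected for groups of wild type. These include all $p$-groups that are not cyclic, Klein four, dihedral, semidihedral or generalized quaternion \cite{BD}.

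Garnek \cite{G1,G2} showed, for a large class of $p$-group covers, that $\HH^0(X,\Omega_{X/k})$ is the direct sum of a global part and one local part for each branch point. This leaves the problem of decomposing the local parts. For groups of wild type, this has been done for special equations, such as $u^{p^n}-u=f$ in \cite{RVM} and a family of $\mathbb{Z}/p\times\mathbb{Z}/p$-covers in \cite{G3}. In these cases all summands have dimension less than $\#G$.

Our goal is to decompose $\HH^0(X,\Omega_{X/k})$ for \emph{general} covers, whatever the representation type of the $p$-group $G$. We consider two questions:
\begin{enumerate}
\item Which indecomposable summands occur for a general cover, and how large are they?
\item Are their multiplicities given by a formula of Chevalley--Weil type?
\end{enumerate}

Our main idea is to study endomorphisms rather than to classify modules. Every endomorphism commutes with the action of group cohomology. For equations $u_i^p-u_i=f_i$, we use the Cartier operator to show that the Bockstein classes act proportionally to the differentials $df_i$ (see Proposition \ref{prop:operators}). Hence every endomorphism commutes with the function $df_1/df_2$ on a long segment of the module of invariants. This forces the whole segment into one indecomposable summand, and it leaves very few possibilities for the other summands.

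We write $I_G$ for the augmentation ideal of $kG$, and $I_{G,H}$ for the kernel of $kG\to k[G/H]$. We fix a smooth projective irreducible curve $Y$ over $k$ and a set $\Ybr$ of $r\ge1$ closed points of $Y$.

\begin{theorem}
\label{thm:elementary}
Let $G=(\mathbb{Z}/p)^n$ with $n\ge2$, and let $q=p^n$. Let $D=\sum_{y\in\Ybr}m_y\,y$, where the $m_y$ are sufficiently large and prime to $p$. For all $(f_1,\ldots,f_n)$ in a dense open subset of $\HH^0(Y,\OO_Y(D))^n$, the cover $X\to Y$ given by $u_i^p-u_i=f_i$ satisfies
$$\HH^0(X,\Omega_{X/k})\cong kG^{\oplus g(Y)}\oplus I_G^{\oplus(r-1)}\oplus\bigoplus_{y\in\Ybr}\left(N_y\oplus k^{\oplus a_y}\oplus I_G^{\oplus b_y}\right).$$
Here $a_y=\lceil 2m_y/q\rceil-\lceil m_y/q\rceil$ and $b_y=\lfloor m_y/q\rfloor$, and $N_y$ is indecomposable of dimension $\frac12(q-1)(m_y-1)-a_y-(q-1)b_y$.
\end{theorem}

Thus, as the $m_y$ grow, $r$ indecomposable modules account for the proportion $(q-3)/(q-1)$ of the genus of $X$.

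Now let $G$ be any $p$-group with a non-cyclic elementary abelian normal subgroup $A$. Every $p$-group of wild type has such a subgroup \cite[Theorem 5.4.10]{Gorenstein}. Fix a $G/A$-cover $\Xb\to Y$ that is totally ramified over $\Ybr$ and \'etale elsewhere. The $G$-covers $X\to Y$ with $X/A=\Xb$ that are \'etale outside $\Ybr$ are given by Artin--Schreier equations. Bounding the poles by $D=\sum m_y\,y$ gives a family of covers $X_f$ indexed by a finite dimensional vector space $\FF(D)$ (see Remark \ref{rem:family}). If $X$ is totally ramified over $y$, with lower ramification groups $G_{y,i}$, we put
$$d_y=\sum_{i\ge1}(\#G_{y,i}-1),\qquad d'_y=\sum_{i\ge1}(\#(A\cap G_{y,i})-1),\qquad j_y=\max\{i: A\subseteq G_{y,i}\}.$$

\begin{theorem}
\label{thm:main}
There is a constant $C$, independent of $D$, with the following property. If all $m_y\ge C$, then for all $f$ in a dense open subset of $\FF(D)$, the cover $X=X_f$ is totally ramified over $\Ybr$ and
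$$\HH^0(X,\Omega_{X/k})\cong kG^{\oplus g(Y)}\oplus I_G^{\oplus(r-1)}\oplus\bigoplus_{y\in\Ybr}\left(N_y\oplus k[G/A]^{\oplus a_y}\oplus I_{G,A}^{\oplus b_y}\oplus R_y\right),$$
where
$$a_y=\left\lfloor\frac{d'_y}{\#G}\right\rfloor-\left\lfloor\frac{d_y-j_y}{\#G}\right\rfloor,\qquad b_y=\left\lfloor\frac{j_y}{\#G}\right\rfloor-\left\lfloor\frac{d_y-d'_y}{\#G}\right\rfloor.$$
Moreover:
\begin{itemize}
\item[(i)] If $p$ is odd or $A$ is central, then $N_y$ is indecomposable. In all cases, $N_y$ is a non-zero sum of at most $C$ indecomposable modules, each of dimension at least $m_y/C$.
\item[(ii)] We have $\dim_kR_y\le C$, and $R_y=0$ if $A=G$.
\item[(iii)] Suppose $\#A>4$. Then $R_y$ has a submodule that is a direct sum of modules $k[G/H]$, and the quotient is a direct sum of modules $I_{G,H}$, where $H$ runs over normal subgroups properly containing $A$. If $\Xb$ is tightly ramified at $y$ in the sense of Definition $\ref{def:tight}$, then $R_y$ is $0$ or $k$.
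\end{itemize}
\end{theorem}

Every $p$-group is the group of a tightly ramified cover of $\mathbb{P}^1_k$ (see Remark \ref{rem:tight}). So for odd $p$ and every non-cyclic $p$-group, we obtain families of unbounded genus whose general member is decomposed completely, up to one trivial summand. In particular, the indecomposable summands have unbounded dimension, which answers the Hodge case of \cite[Question 1.3]{G3} for these groups.

The theorems do not cover special covers or small conductors, and we do not make $C$ explicit. The open conditions that we need are listed in Definition \ref{def:general}, and they can be checked on given equations (see Example \ref{ex:explicit}).

\medskip

In \S\ref{s:covers}, we reduce the problem to ideals of local fields and construct the general covers. In \S\ref{s:endo}, we study endomorphisms of these ideals. In \S\ref{s:decomp}, we prove Theorems \ref{thm:elementary} and \ref{thm:main} and give examples. The appendix, \S\ref{s:rep}, collects the standard facts about modules that we use.

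\section{$p$-group covers in characteristic $p$}
\label{s:covers}

We begin with an arbitrary finite $p$-group $G$.

\begin{nota}
\label{not:local}
Let $K=k((x))$, and let $L/K$ be a Galois field extension with group $G$ and lower ramification groups $G_i$. Let $t$ be a uniformizer of $L$, and put $d=\sum_{i\ge1}(\#G_i-1)$. By an ideal we mean a non-zero fractional ideal. The different exponent is $d+\#G-1$ (see \cite[Chapters III and IV]{Serre}), so
\begin{equation}
\label{eq:trace}
\Tr_G(t^i\OO_L)=x^{\lceil(i+d)/\#G\rceil}\OO_K.
\end{equation}
By Remark \ref{rem:free}, every ideal $\fa$ of $L$ is the direct sum of a free $kG$-module and a finite dimensional module $M(\fa)$ without free summands.
\end{nota}

Suppose $E'/E''$ is an intermediate Galois extension of degree $p$ with group $\langle\sigma\rangle$, and let $v$ be any normalization of the valuation. There is $u\in E'$ with $\sigma u=u+1$ whose pole order is the ramification jump, which is prime to $p$. The non-zero terms of a sum $\sum_{i<p}z_iu^i$ with $z_i\in E''$ have distinct valuations. Hence, for real $\alpha$ and $0\le i<p$,
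\begin{equation}
\label{eq:step}
E''\cap(\sigma-1)^i\{z\in E':v(z)\ge\alpha\}=\{z\in E'':v(z)\ge\alpha-i\,v(u)\}.
\end{equation}
Let $H\ne1$ be an elementary abelian subgroup, let $j$ be maximal with $H\subseteq G_j$, and let $\sigma\in H-G_{j+1}$. Since $I_H\fa\subseteq t^j\fa$, equation (\ref{eq:step}) gives
\begin{equation}
\label{eq:augment}
L^H\cap I_H\fa=L^H\cap(\sigma-1)\fa=L^H\cap t^j\fa.
\end{equation}

The next result is a form of the decomposition in \cite{G1,G2}. For totally ramified covers it needs no further hypothesis, and we include a proof.

\begin{proposition}
\label{prop:global}
Let $X\to Y$ be a $G$-cover that is totally ramified over $\Ybr$ and \'etale elsewhere. For $y\in\Ybr$, let $M_y=M(t^{-d}\OO_L)$, where $L/K$ is the completed extension at $y$. Then
$$\HH^0(X,\Omega_{X/k})\cong kG^{\oplus g(Y)}\oplus I_G^{\oplus(r-1)}\oplus\bigoplus_{y\in\Ybr}M_y,\qquad \dim_kM_y=\tfrac12(d_y-\#G+1).$$
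\end{proposition}

\begin{proof}
Let $Z\subset X$ be the reduced ramification divisor, and put $V=\HH^0(X,\Omega_{X/k}(Z))$. The completed stalk of $\Omega_{X/k}(Z)$ above $y$ is $\fa_y=\OO_L\,dt/t=t^{-d}\OO_L\,dx/x$. Since $\HH^1(X,\Omega_{X/k}(Z))=0$, we have an exact sequence
$$0\to V\to\HH^0(X-Z,\Omega_{X/k})\to\bigoplus_y (L\,dx)/\fa_y\to0.$$
The middle term and the modules $L\,dx$ are free, because $\OO_X(X-Z)$ and $L$ contain elements of trace one. By Schanuel's lemma and Remark \ref{rem:free}, $V\cong kG^{\oplus s}\oplus\bigoplus_yM_y$ for some $s$. By (\ref{eq:trace}), $\dim_kM_y^G=\lfloor d_y/\#G\rfloor$. On the other hand, $V^G$ consists of the differentials on $Y$ with poles bounded by $\sum_y(1+\lfloor d_y/\#G\rfloor)\,y$. Riemann--Roch gives $s=g(Y)+r-1$.

The residues at $r-1$ of the points of $Z$ define a surjection $V\to k^{\oplus(r-1)}$ with kernel $\HH^0(X,\Omega_{X/k})$. It factors through the free module $\bigoplus_yL\,dx$, so it lifts to a map $V\to kG^{\oplus(r-1)}$. This lift is surjective by Nakayama's lemma, and hence split. The decomposition follows.

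By \cite{Harbater,Katz}, $L/K$ is the completion of a $G$-cover of $\mathbb{P}^1_k$ with one branch point. By what we just proved, $\dim_kM_y$ is the genus of that cover, which is $\frac12(d_y-\#G+1)$.
\end{proof}

For a finite dimensional module $U$, we write $U^\dagger=\Syz(U^*)$, as in Notation \ref{not:dagger}. For $\fa=t^i\OO_L$, we put $\fa^\dagger=t^{1-d-i}\OO_L$.

\begin{lemma}
\label{lem:duality}
We have $M(\fa^\dagger)\cong M(\fa)^\dagger$. Let $A\subseteq H$ be subgroups of $G$, and let $E=L^A$. There is a perfect pairing between $\hat\HH^0(A,\fa)$ and $\hat\HH^0(A,\fa^\dagger)$, independent of $H$, with the following properties.
\begin{itemize}
\item[(i)] Multiplication by an element of $\OO_E$ is self-adjoint.
\item[(ii)] For each $kH$-endomorphism $\phi$ of $\fa$, some $kH$-endomorphism $\phi^\dagger$ of $\fa^\dagger$ induces the adjoint map.
\item[(iii)] If $\phi$ is idempotent and its image $U$ has no free summand, then $\phi^\dagger$ can be chosen to be idempotent with image isomorphic to $U^\dagger$.
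\end{itemize}
\end{lemma}

\begin{proof}
The $G$-invariant pairing $(z,z')\mapsto\mathrm{Res}(zz'\,dx/x)$ on $L$ identifies $\fa^\dagger$ with $(L/\fa)^*$. We obtain an exact sequence $0\to\fa^\dagger\to L^*\to\fa^*\to0$ with $L^*$ free. Hence
$$\hat\HH^0(A,\fa^\dagger)\cong\hat\HH^{-1}(A,\fa^*)\cong\hat\HH^0(A,\fa)^*$$
as $\OO_E$-modules. For (ii), lift $\phi^*$ to $L^*$ and restrict to $\fa^\dagger$. Now suppose $\fa=U\oplus U'\oplus(\text{free})$, where $U$ and $U'$ have no free summands. The sequence gives a stable isomorphism $U^\dagger\oplus U'^\dagger\to\fa^\dagger$. By Remark \ref{rem:free}, it is split injective with free cokernel. This proves (iii) and the first statement.
\end{proof}

We keep the following assumption for the rest of the paper.

\begin{assume}
\label{ass:general}
Let $A$ be an elementary abelian normal subgroup of $G$ of order $q=p^n$, with $n\ge2$. Put $\Gb=G/A$ and $e=\#\Gb$. Let $\overline\pi:\Xb\to Y$ be a $\Gb$-cover that is totally ramified over $\Ybr$ and \'etale elsewhere; if $A=G$, then $\Xb=Y$. Choose a basis $\chi_1,\ldots,\chi_n$ of $\mathrm{Hom}(A,\mathbb{F}_p)$ such that each $\langle\chi_1,\ldots,\chi_i\rangle$ is $G$-stable. For a ring $S$ of characteristic $p$ and $f\in S\otimes A$, we write $f_i=(1\otimes\chi_i)(f)$. We let $\wp$ act on $S\otimes A$ by $f_i\mapsto f_i^p-f_i$.
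\end{assume}

\begin{remark}
\label{rem:family}
Let $S$ be the ring of functions on $\Xb$ that are regular away from $\overline\pi^{-1}(\Ybr)$, and let $G$ act diagonally on $S\otimes A$. As $S$ contains an element of $\Gb$-trace one, $\HH^i(\Gb,S\otimes A)=0$ for $i>0$. By inflation and restriction, there is a cocycle $\beta:G\to S\otimes A$ with $\beta(\sigma)=1\otimes\sigma$ for $\sigma\in A$. Then $\wp\beta$ is a cocycle of $\Gb$, so it is the coboundary of some $h\in S\otimes A$. We fix $\beta$ and $h$. For $f\in(S\otimes A)^{\Gb}$, the formulas
$$\wp(u)=h+f,\qquad\sigma u=u+\beta(\sigma)$$
define a $G$-cover $X_f\to Y$ with $X_f/A=\Xb$ that is \'etale outside $\Ybr$. Every such cover arises in this way, since $\beta$ becomes a coboundary on it. We define
$$\FF(D)=\HH^0\big(Y,(\overline\pi_*\OO_{\Xb}\otimes A)^{\Gb}\otimes\OO_Y(D)\big).$$
If $A=G$, we take $h=0$, and $\FF(D)=\HH^0(Y,\OO_Y(D))^n$.
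\end{remark}

\begin{nota}
\label{not:theta}
Fix $y\in\Ybr$, and let $E/K$ be the completion of $\Xb\to Y$ at $y$. Let $\varpi$ be a uniformizer of $E$, and normalize $v$ by $v(\varpi)=1$. We identify differentials of $E$ with elements of $E$ by dividing by $d\varpi/\varpi$, so that $v(dz)\ge v(z)$. Put
$$\FF_m=x^{-m}(\OO_E\otimes A)^{\Gb}\qquad\text{and}\qquad l=em.$$
Let $f\in\FF_m$ be such that $df_1$ and $df_2$ are linearly independent over $k$. Then $f_1\in K$, and $\sigma f_2=f_2+\psi(\sigma)f_1$ for a character $\psi:\Gb\to\mathbb{F}_p$ that does not depend on $f$. Define
$$\gamma=df_1/df_2\quad\text{if $p$ is odd},\qquad\gamma=(df_1/df_2)^{1/2}\quad\text{if $p=2$}.$$
In both cases $\gamma\in E$, since derivatives are squares in characteristic two. We have $\sigma(\gamma^{-1})=\gamma^{-1}+\psi(\sigma)$.
\begin{itemize}
\item If $\psi\ne0$, then $v(\gamma)>0$, because $\Gb$ acts trivially on the residue field. We put $\theta=\gamma^p/(1-\gamma^{p-1})$.
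\item If $\psi=0$, we arrange that $v(\gamma)\ge0$ by interchanging $\chi_1$ and $\chi_2$ if necessary. We put $\theta=\gamma-\gamma(0)$.
\end{itemize}
Here $\gamma(0)\in k$ is the residue class of $\gamma$. In both cases, $\theta$ is a non-zero element of $x\OO_K$ and a power series in $\gamma-\gamma(0)$.

If $p$ is odd, we also put $\eta=\mathcal{C}(f_2\,df_1)/df_1$, where $\mathcal{C}$ is the Cartier operator. Since $f_1\,df_1$ is exact, $\eta\in K$. If $\eta\ne0$, let $\nu$ be the integer for which $\xi=\eta\,\theta^{-\nu}$ satisfies $0<v(\xi)\le v(\theta)$.
\end{nota}

\begin{definition}
\label{def:general}
Let $c$ be a positive integer. We call $f\in\FF_m$ \emph{$c$-general} if the following hold.
\begin{itemize}
\item[(G1)] $v(Q(df_1,\ldots,df_n))\le c-2l$ for every non-zero quadratic form $Q$ over $k$.
\item[(G2)] $v(\theta)\le c$.
\item[(G3)] Either $\theta$ is a uniformizer of $K$; or $p$ is odd, $v(\eta)\le(p-2)l/p+c$ and $\theta^c\OO_K\subseteq k[[\theta,\xi]]$.
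\end{itemize}
If $p=2$ and $A$ is not central, we omit (G3).
\end{definition}

\begin{proposition}
\label{prop:open}
There is an integer $c$ such that, for every $m$, the set of $c$-general elements contains the preimage of a dense open subset of $\FF_m/x^c\FF_m$.
\end{proposition}

\begin{proof}
We call a subset of $\FF_m$ open if it is the preimage of an open subset of $\FF_m/x^c\FF_m$, with $c$ independent of $m$. For $\lambda\in K^\times$,
\begin{equation}
\label{eq:scaling}
f\mapsto\lambda^pf\quad\text{sends}\quad(df_i,\theta,\eta)\quad\text{to}\quad(\lambda^pdf_i,\theta,\lambda^{2-p}\eta).
\end{equation}
By Galois descent, we can change the coordinate $f_i$ of $f\in(E\otimes A)^{\Gb}$ by any element of $K$ without changing $f_1,\ldots,f_{i-1}$. Taking $f_1=x$ and adding elements of $K^px$, we find $f$ such that the $df_i/df_1$, for $i\ge2$, are algebraically independent over $k$. For odd $p$, adding $\lambda^pf_1^{p-1}$ to $f_2$ adds $\lambda$ to $\eta$, so $\eta$ is not identically zero. By (\ref{eq:scaling}), we can move these examples into $\FF_m$.

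Condition (G1) says that a linear map on the space of quadratic forms is injective, so it is open. Hence, for suitable $c$, there are non-empty open sets $O_m\subseteq\FF_m$ on which (G1) holds and on which $df_1$, $df_2$, $\theta$ and (for odd $p$) $\eta$ have their generic, finite, valuations. By (\ref{eq:scaling}), only finitely many $m$ need to be considered here, since we may take $O_{m+p}=x^{-p}O_m$. We may also take $O_m$ to be stable under $p$th powers of units of $\OO_K$. After we enlarge $c$, both (G2) and the bound on $v(\eta)$ hold on all $O_m$.

Suppose $p=2$ and $A$ is central. Let $m'$ be the largest odd integer with $m'\le m$. For $f_2=x^{-m'}$ and $f_1=(1+x^2)f_2$, the valuations of $df_1$ and $df_2$ are minimal and $\theta=x$. Hence $\theta$ is a uniformizer on $O_m$.

Suppose $p$ is odd. For each residue class of $m$ modulo $p$, fix one value of $\theta$ attained on $O_m$. The extension $K/k((\theta))$ is generated by $x$, so it has finitely many intermediate fields. Each proper one contains at most one element $x^a+\alpha x^{a+1}$ with $\alpha\in k$. Hence, for each $a$ with $0<v(x^a)\le v(\theta)$, we can fix $\xi_a\in x^a\OO_K^\times$ that generates $K$ over $k((\theta))$. Let $c'$ bound the codimensions in $\OO_K$ of these finitely many rings $k[[\theta,\xi_a]]$. Every unit of $\OO_K$ has the form $\lambda^{2-p}$. So, by (\ref{eq:scaling}), each $O_m$ contains an element with
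$$\dim_k\OO_K/(k[[\theta,\xi]]+\theta^{c'+1}\OO_K)\le c'.$$
This is a rank condition on boundedly many coefficients of $\theta$ and $\xi$. On $O_m$, the $p$th powers of these coefficients are regular functions of boundedly many coefficients of $f$. Thus the condition is open. By Nakayama's lemma, it implies $\theta^{c'}\OO_K\subseteq k[[\theta,\xi]]$.
\end{proof}

\section{Endomorphisms of ideals}
\label{s:endo}

\begin{assume}
\label{ass:local}
Let $f\in\FF_m$ be $c$-general, put $F=h+f$, and let $L=E[u_1,\ldots,u_n]$ with $u_i^p-u_i=F_i$. We write $O(1)$ for real numbers that are bounded in terms of $G$, $E/K$, $h$ and $c$. We assume that $m$ is sufficiently large in terms of the same data. Put
$$\mu=l/q,\qquad\kappa'=(p-1)l/p,\qquad\kappa=\begin{cases}l/p&\text{if $p$ is odd},\\ l/4&\text{if $p=2$}.\end{cases}$$
\end{assume}

\begin{remark}
\label{rem:sizes}
Condition (G1) also holds for $F$. Applying it to squares of linear forms, we see that every non-trivial $k$-linear combination $z$ of the $F_i$ satisfies $v(z)=-l+O(1)$ and $v(dz)=-l+O(1)$. If the coefficients lie in $\mathbb{F}_p$, then reducing $z$ modulo $\wp(E)$ changes $dz$ by an element of valuation at least $-l/p$. So the corresponding Artin--Schreier extension has jump $l+O(1)$.

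It follows that $L$ is a field, and that all upper jumps of $L/E$, and hence all lower jumps, are $l+O(1)$. We have $v(u_i)=-l/p+O(1)$, and $v(\sigma t-t)=\mu+O(1)$ for $1\ne\sigma\in A$.

Let $\fa$ be an ideal of $L$, and put $\fb=\fa\cap E=\fa^A$. Multiplying by powers of $x$, we normalize $\fa$, and likewise $\fa^\dagger$, to have valuation $O(1)$. Then $v(\Tr_A\fa)=l-\mu+O(1)$.
\end{remark}

For $p=2$, the element $w$ in the next lemma is the generator used in \cite{WS,BC}.

\begin{lemma}
\label{lem:w}
Let $i\ne j$, and write $F_i=\sum_{a=0}^{p-1}s_a^pF_j^a$ with $s_a\in E$. Then $w=u_i-\sum_as_au_j^a$ satisfies $v(w)\ge-l/p^2-O(1)$.
\end{lemma}

\begin{proof}
The expansion exists because $dF_j\ne0$. The derivation $F_j\,d/dF_j$ lowers valuations by at most $O(1)$, and it multiplies $s_a^pF_j^a$ by $a$. Hence $v(s_a^pF_j^a)\ge-l-O(1)$. Therefore
$$w^p=u_i-\sum_as_a^pF_j^a\big((1+u_j/F_j)^a-1\big)$$
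has valuation at least $-l/p-O(1)$.
\end{proof}

\begin{nota}
\label{not:operators}
We use the classes $\chi_i\in\HH^1(A,k)$ and $\zeta_i\in\HH^2(A,k)$, the subspace $\mathcal{N}\subset\HH^2(A,k)$, and the polynomial $\Delta$ from Notation \ref{not:cohomology}. For $z\in\fb$ and $\zeta\in\HH^*(A,k)$, we write $z\zeta\in\HH^*(A,\fa)$ for the cup product. Define a $k$-linear map $\epsilon:\HH^2(A,k)\to E$ as follows.
\begin{itemize}
\item If $p$ is odd, put $\gamma_i=dF_i/dF_2$, $\epsilon(\zeta_i)=\gamma_i$ and $\epsilon(\mathcal{N})=0$.
\item If $p=2$, put $\gamma_i=(dF_i/dF_2)^{1/2}$ and $\epsilon(\chi_i\chi_j)=\gamma_i\gamma_j$.
\end{itemize}
By (G1), $v(\epsilon(\zeta))=O(1)$ for all $\zeta\notin\mathcal{N}$.
\end{nota}

\begin{proposition}
\label{prop:operators}
There is a constant $c_1=O(1)$ such that the following hold for $z\in\fb$.
\begin{itemize}
\item[(i)] If $v(z)\ge l/p+c_1$, then $z\chi_i=0$ for all $i$.
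\item[(ii)] If $v(z)\ge\kappa+c_1$, then $z\zeta=(z\,\epsilon(\zeta))\,\zeta_2$ for all $\zeta\in\HH^2(A,k)$.
\item[(iii)] The ideal $\fc'=\{z\in\fb:z\zeta_2=0\}$ has valuation $\kappa'+O(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) holds because $z\chi_i$ is the coboundary of $zu_i$.

For (ii), suppose first that $p=2$. The element $w$ of Lemma \ref{lem:w}, with $j=2$, has coboundary $\chi_i+\gamma_i\chi_2$. Hence $z\chi_i=z\gamma_i\chi_2$ once $v(z)\ge l/4+O(1)$. Applying this twice gives (ii).

Now let $p$ be odd. By (i), it suffices to consider $\zeta=\zeta_i$. Writing $\fa^p$ for the $p$th power of the ideal $\fa$, we have an exact sequence of $A$-modules
$$0\to\fa\xrightarrow{\;z\mapsto z^p\;}\fa^p\xrightarrow{\;d\;}\fa^p\,\frac{dt}{t}\xrightarrow{\;\mathcal{C}\;}\fa\,\frac{dt}{t}\to0.$$
Let $\Theta:(\fa\,dt/t)^A\to\HH^2(A,\fa)$ be the composite of the two connecting maps. Suppose $z\in E$ and $zu_i\in\fa$. The invariant form $z\,du_i$ lifts to $z^pu_i^{p-1}du_i$. The coboundary of this lift is $\sigma\mapsto d\big(z^p\Delta(u_i,\chi_i(\sigma))\big)$. By (\ref{eq:witt}), the cochain $\sigma\mapsto z^p\Delta(u_i,\chi_i(\sigma))$ has coboundary $z^p\Delta(\chi_i(\sigma),\chi_i(\tau))$. Hence $\Theta(z\,du_i)=z\zeta_i$. Since $du_i=-dF_i$, we have $z\,du_i=z\gamma_i\,du_2$, and (ii) follows.

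For (iii), the cochain $\alpha_0(\sigma)=z\Delta(u_2,\chi_2(\sigma))$ has valuation at least $v(z)-\kappa'-O(1)$, and its coboundary represents $z\zeta_2$. This gives $v(\fc')\le\kappa'+O(1)$.

Conversely, suppose $z\zeta_2=0$. As $\HH^1(A,L)=0$, there is $s\in L$ such that $\alpha_0+\partial s$ has values in $\fa$. Let $A'=\ker\chi_2$ and $E'=E(u_2)$. Write $s=P(t)$, where $P=\sum_{i<q/p}s_iT^i\in E'[T]$. Since $\alpha_0$ vanishes on $A'$, the polynomial $P(T)-s$ takes values in $\fa$ at the $q/p$ points $\sigma t$ with $\sigma\in A'$. Any two distinct $A$-conjugates of $t$ differ by an element of valuation $\mu+O(1)$. Lagrange interpolation therefore gives
$$v(P(\tau t)-s)\ge-O(1)\quad(\tau\in A),\qquad v(s_i)\ge-(q/p-1)\mu-O(1)\quad(i\ge1).$$
On $E'$, the operator $\tau-1$ raises valuations by at least $l/p-O(1)=(q/p)\mu-O(1)$. Hence
$$(\tau-1)(s-s_0)=P(\tau t)-s+\sum_{i\ge1}(\tau s_i-s_i)(\tau t)^i$$
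has valuation at least $-O(1)$. Thus $\alpha_0+\partial s_0$ is a cochain of the cyclic group $A/A'$ with values in an ideal $\fa'$ of $E'$ of valuation $O(1)$. This means that $z$ vanishes in $\HH^2(A/A',\fa')\cong(\fa'\cap E)/\Tr_{E'/E}\fa'$. By (\ref{eq:step}), $v(z)\ge\kappa'-O(1)$.
\end{proof}

We call a subspace of $\fb$ \emph{fully invariant} if every $kA$-endomorphism of $\fa$ preserves it. Since $\OO_E$ acts by such endomorphisms, a non-zero fully invariant subspace is an ideal of $E$.

\begin{proposition}
\label{prop:window}
There are fully invariant ideals $\fc\supset\fc'$ and $\fd\supset\fd'$ containing $\Tr_A\fa$ such that every $kA$-endomorphism of $\fa$ commutes with $\theta$ on $\fc/\fc'$ and on $\fd/\fd'$. Up to $O(1)$,
$$v(\fc)=\kappa,\qquad v(\fc')=\kappa',\qquad v(\fd)=l/p-\mu,\qquad v(\fd')=l-\kappa-\mu.$$
\end{proposition}

\begin{proof}
Take $\fc'$ from Proposition \ref{prop:operators}(iii). Let $\zeta=\zeta_1$ if $p$ is odd and $\zeta=\chi_1\chi_2$ if $p=2$, so that $\epsilon(\zeta)=\gamma_1$. The ideal $\fc^\circ=\{z\in\fb:z\zeta\in\fb\,\zeta_2\}$ is fully invariant, and $v(\fc^\circ)\le\kappa+O(1)$. The relation $z\zeta=z'\zeta_2$ defines a map $\fc^\circ\to\fb/\fc'$ that commutes with all $kA$-endomorphisms. In particular this map is $\OO_E$-linear, so it is multiplication by some $\widetilde\gamma\in E$.

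We have $v(\gamma_1-\gamma)\ge l-O(1)$ for odd $p$, and $v(\gamma_1-\gamma)\ge l/2-O(1)$ for $p=2$. So Proposition \ref{prop:operators}(ii) gives $v(\widetilde\gamma-\gamma)\ge\kappa'-\kappa-O(1)$. In particular, $0<v(\widetilde\gamma-\gamma(0))\le c$. The ideals $(\widetilde\gamma-\gamma(0))^i\fc^\circ+\fc'$ are fully invariant. We choose $\fc$ among them such that $v(\fc)=\kappa+O(1)$ and $(\widetilde\gamma-\gamma)\fc\subseteq\fc'$. Then all endomorphisms commute with $\gamma$, and hence with $\theta$, on $\fc/\fc'$.

Carry out the same construction for $\fa^\dagger$. Let $\fd$ and $\fd'$ be the annihilators of the ideals $\fc'$ and $\fc$ belonging to $\fa^\dagger$, under the pairing of Lemma \ref{lem:duality}. That lemma and Remark \ref{rem:sizes} give the remaining statements.
\end{proof}

\begin{definition}
\label{def:peripheral}
Put $\fw=\fc+\fd$, $\fw'=\fc'\cap\fd'$ and $W=\fw/\fw'$. A $kA$-direct summand $U$ of $\fa$ is \emph{peripheral} if $U\cap\fw\subseteq\fw'$. Equivalently, a projection onto $U$ acts as zero on $W$.
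\end{definition}

The intervals $[v(\fc),v(\fc')]$ and $[v(\fd),v(\fd')]$ overlap in an interval of length at least $\mu-O(1)$. Moreover,
\begin{equation}
\label{eq:w}
v(\fw)=\min(\kappa,\,l/p-\mu)+O(1),\qquad v(\fw')\ge\kappa'-O(1).
\end{equation}
The annihilators of $\fw$ and $\fw'$ are the ideals $\fw'$ and $\fw$ belonging to $\fa^\dagger$. Hence the summand $U^\dagger$ of Lemma \ref{lem:duality}(iii) is peripheral if $U$ is. Free summands are peripheral, because $\Tr_A\fa\subseteq\fw'$.

We first treat the summands that are not peripheral.

\begin{lemma}
\label{lem:spread}
Let $\phi$ be an idempotent $kA$-endomorphism of $\fa$ that is non-zero on $W$. Then $\phi$ is non-zero on every layer $\theta^i\fc/\theta^{i+1}\fc$ with $i\ge0$ and $\theta^{i+1}\fc\supseteq\fc'$.
\end{lemma}

\begin{proof}
Multiplication by $\theta$ identifies the layers, compatibly with $\phi$. So if $\phi$ vanishes on one layer, it vanishes on $\fc/\fc'$ by Nakayama's lemma. The same holds for $\fd/\fd'$. As the two intervals have a long overlap, some layer of $\fd/\fd'$ is a subquotient of $\fc/\fc'$. Hence $\phi$ would vanish on both quotients, and therefore on $W$.
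\end{proof}

\begin{proposition}
\label{prop:giant}
Suppose \textup{(G3)} holds. Then every idempotent $kG$-endomorphism $\phi$ of $\fa$ acts on $W$ as $0$ or as $1$.
\end{proposition}

\begin{proof}
We first find fully invariant ideals $\fc\supseteq\fe\supset\fe'\supseteq\fc'$ such that $\fe/\fe'$ has length at least $\mu/2-O(1)$ and $\phi$ is $\OO_K$-linear on it. If $\theta$ is a uniformizer of $K$, we take $\fc$ and $\fc'$.

Otherwise $p$ is odd. Let $E_1=E(u_1)$ and $\fe'=\fc'+\Tr_{E_1/E}(\fa\cap E_1)$. This ideal is fully invariant, and $v(\fe')=\kappa'+O(1)$. Take $w\in E(u_1,u_2)$ from Lemma \ref{lem:w} with $(i,j)=(2,1)$. Let $\tau,\sigma$ be the generators of $\mathrm{Gal}(E(u_1,u_2)/E)$ that are dual to $\chi_1,\chi_2$. Then
$$(\sigma-1)w=1,\qquad\Tr_{\langle\tau\rangle}w=s_{p-1}=\mathcal{C}(F_2\,dF_1)/dF_1.$$
Since $v(F_2\,dF_1-f_2\,df_1)\ge-l-O(1)$, we have $v(s_{p-1}-\eta)\ge\kappa'-O(1)$.

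Let $z\in\fd$. Since $l/p-\mu\ge2l/p^2$, both $zw$ and $\phi(z)w$ lie in $\fa$. The difference $\phi(zw)-\phi(z)w$ lies in $E(u_1,u_2)$ and is killed by $\sigma-1$, so it lies in $\fa\cap E_1$. Taking traces, we obtain
\begin{equation}
\label{eq:eta}
\phi(\eta z)\equiv\eta\,\phi(z)\pmod{\fe'}\qquad\text{for }z\in\fd.
\end{equation}

By (G1) and (G3), $v(\theta^\nu)=(p-2)l/p+O(1)$. Choose $\fe^\circ=\theta^i\fc$ of valuation $\kappa'-\mu/2+O(1)$. Then $\theta^{-\nu}\fe^\circ$ has valuation $\kappa-\mu/2+O(1)$, so it lies in $\fd$. Choose $\nu_1$ with $\theta^{\nu_1-\nu}\fe^\circ\subseteq\fc$ and $v(\theta^{\nu_1})=\mu/2+O(1)$. Since $(p-2)l/p\ge3\mu$ and $v(\fd')=\kappa'-\mu+O(1)$, we have $\theta^{\nu-\nu_1}\fd'\subseteq\fc'$.

Let $z\in\fe^\circ$ and $z_0=\theta^{-\nu}z$. We commute $\phi$ with $\theta^{\nu-\nu_1}$ on $\fc/\fc'$ and with $\theta^{\nu_1}$ on $\fd/\fd'$. This gives $\phi(z)\equiv\theta^\nu\phi(z_0)$ modulo $\fc'$. By (\ref{eq:eta}),
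$$\phi(\xi z)=\phi(\eta z_0)\equiv\xi\,\theta^\nu\phi(z_0)\equiv\xi\,\phi(z)\pmod{\fe'}.$$
Thus $\phi$ is $k[[\theta,\xi]]$-linear on $\fe^\circ/\fe'$. Since $\theta^c\OO_K\subseteq k[[\theta,\xi]]$, it is $\OO_K$-linear on $\fe/\fe'$ for $\fe=\theta^c\fe^\circ$.

We now use Maranda's averaging argument \cite{Maranda}. Choose $s\in\OO_E$ with $\Tr_{\Gb}(s)=x^a$ and $a=O(1)$. Then $\fe'\subseteq x^{a+1}\fe$. Lift $\phi$ from $\fe/\fe'$ to an $\OO_K$-linear endomorphism $\phi_1$ of $\fe$, and put
$$\phi_2=x^{-a}\sum_{\rho\in\Gb}\rho\circ(s\phi_1)\circ\rho^{-1}.$$
This is an $\OO_K\Gb$-endomorphism of $\fe$ that agrees with $\phi$ on $\fe/x\fe$. By the normal basis theorem, $\mathrm{End}_{K\Gb}(E)$ is a local $K$-algebra with residue field $K$. Hence $\phi_2$ has only one eigenvalue. So $\phi$ is $0$ or $1$ on $\fe/x\fe$, and therefore on $\fe/\fe'$. We conclude by applying Lemma \ref{lem:spread} to $\phi$ and $1-\phi$.
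\end{proof}

We turn to the peripheral summands.

\begin{lemma}
\label{lem:rigid}
Let $U$ be peripheral, let $T$ be a finite dimensional vector space, and let $\Lambda\subseteq\fb\otimes_kT$ be a subspace that is preserved by all $kA$-endomorphisms of $\fa$. Suppose $\Lambda\cap(U^A\otimes T)\not\subseteq\fw'\otimes T$. Then $\Lambda$ contains an element congruent to $z\otimes\omega$ modulo $\fw'\otimes T$, where $z\in\fb-\fw$ and $0\ne\omega\in T$.
\end{lemma}

\begin{proof}
The fully invariant subspaces between $\fb$ and $\fw$ form a finite chain of ideals. It has consecutive members $\fe\supset\fe'$ with $U\cap\fe\not\subseteq\fw'$ and $U\cap\fe'\subseteq\fw'$. Choose $z\in U\cap\fe$ with $z\notin\fe'$. By hypothesis, $\Lambda\not\subseteq\fe'\otimes T$. Multiplying by an element of $\OO_E$, we find an element of $\Lambda$ in $\fe\otimes T$ but not in $\fe'\otimes T$.

The quotient $\fe/\fe'$ is a simple module for $\mathrm{End}_{kA}(\fa)$. By Burnside's theorem, every linear endomorphism of $\fe/\fe'$ is induced by this ring. Applying a suitable one with image $kz$, we obtain an element of $\Lambda$ congruent to $z\otimes\omega$ modulo $\fe'\otimes T$, with $\omega\ne0$. Finally, we apply a projection onto $U$. It fixes $z$ and maps $\fe'$ into $\fw'$.
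\end{proof}

\begin{proposition}
\label{prop:peripheral}
A finite dimensional peripheral $kA$-summand $U$ of $\fa$ is a direct sum of copies of $k$, $I_A$ and $kA$. Moreover, $U\cap\fw=U^A\cap I_AU$.
\end{proposition}

\begin{proof}
We may assume that $U$ has no free summand. Let $S_1=U\cap\fw=U\cap\fw'$, and let $S_0$ be a complement of $S_1$ in $U^A$. Put $a=\dim_kS_0$ and $b=\dim_kS_1$.

\emph{Step 1: The map $S_0\otimes\HH^1(A,k)\to\HH^1(A,U)$ is injective.} Suppose it is not. We apply Lemma \ref{lem:rigid} to the kernel of $\fb\otimes\HH^1(A,k)\to\HH^1(A,\fa)$. By (\ref{eq:w}) and Proposition \ref{prop:operators}(i), a factor of valuation $O(1)$ moves $\fw'\otimes\HH^1(A,k)$ into this kernel. We obtain $z\sum_i\alpha_i\chi_i=0$, where $v(z)\le l/p-\mu+O(1)$ and the $\alpha_i\in k$ are not all zero. So there is $s\in E$ with
$$v\Big(\sum_i\alpha_iu_i-s\Big)\ge-l/p+\mu-O(1).$$
Taking $p$th powers gives $v(\sum_i\alpha_i^pF_i-s^p)\ge-l+p\mu-O(1)$. The same bound then holds for $\sum_i\alpha_i^p\,dF_i$, contrary to Remark \ref{rem:sizes}.

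\emph{Step 2: The kernel of $S_0\otimes\HH^2(A,k)\to\HH^2(A,U)$ lies in $S_0\otimes\mathcal{N}$.} Suppose it does not. Let $\Lambda_2$ be the kernel of $\fb\otimes\HH^2(A,k)\to\HH^2(A,\fa)$, and apply Lemma \ref{lem:rigid} to its image in $\fb\otimes(\HH^2(A,k)/\mathcal{N})$. Let $\rho\in\Lambda_2$ lift the resulting element, and let $z$ be as in that lemma. Extending $\epsilon$ linearly over $E$, we have $v(\epsilon(\rho))=v(z)+O(1)$.

Choose $s\in\OO_E$ such that Proposition \ref{prop:operators}(ii) applies to all coordinates of $s\rho$. For odd $p$, we can take $v(s)=l/p+O(1)$, so that $v(sz)\le2l/p-\mu+O(1)$. For $p=2$ we have $\mathcal{N}=0$, and we can take $v(sz)=l/4+O(1)$. Then $s\,\epsilon(\rho)\in\fc'$, so $v(sz)\ge\kappa'-O(1)$. This is impossible in both cases.

\emph{Step 3: We have $U/S_0\cong I_A^{\oplus b}$.} By Step 1, $(U/S_0)^A\cong S_1$. Since $\Tr_A$ kills $U/S_0$, this module embeds in $I_A^{\oplus b}$. Hence $\dim_kU\le a+(q-1)b$. By Lemma \ref{lem:duality}, the same reasoning applies to $U^\dagger$, with $a$ and $b$ interchanged. Thus $\dim_kU^\dagger\le b+(q-1)a$. By (\ref{eq:dimdagger}), the two dimensions add up to $q(a+b)$. So both inequalities are equalities.

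\emph{Step 4: The submodule $S_0$ splits off.} The class of the extension $0\to S_0\to U\to I_A^{\oplus b}\to0$ is given by $b$ elements of $S_0\otimes\HH^2(A,k)$, and these vanish in $\HH^2(A,U)$. By Step 2, they restrict to zero on every cyclic subgroup. Hence $S_0\cap(\sigma-1)U=0$ for all $\sigma\in A$. Since $U$ is a summand of $\fa$, equation (\ref{eq:augment}) gives $S_0\cap I_AU=0$. Therefore $U\cong k^{\oplus a}\oplus I_A^{\oplus b}$.

Finally, $E\cap I_A\fa$ has valuation $\mu+O(1)$ by (\ref{eq:augment}), so it contains $\fw'$. Thus $S_1\subseteq I_AU$, and $U^A\cap I_AU=S_1$.
\end{proof}

\section{Holomorphic differentials of general covers}
\label{s:decomp}

We keep Assumption \ref{ass:local}, and we now take the action of the whole group $G$ into account.

\begin{proposition}
\label{prop:extension}
Let $U$ be a peripheral $kG$-summand of $\fa$ without free summands. Then $U^A=U_0\oplus(U\cap\fw)$ for a $k\Gb$-module $U_0$, which is a direct summand of $\fb$ and satisfies $U_0\cap I_AU=0$. There is an exact sequence
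$$0\to U_0\to U\to\big((U^\dagger)_0\big)^\dagger\to0.$$
\end{proposition}

\begin{proof}
Since $W$ has large length, there is a free $\OO_K\Gb$-module between $\fw'$ and $\fw$. A projection onto $U$ shows that $U\cap\fw$ is a direct summand of it. So $U\cap\fw\cong k\Gb^{\oplus s}$ for some $s$, and this module has a complement $U_0$ in $U^A$. By Proposition \ref{prop:peripheral}, $U_0\cap I_AU=0$. Hence $U_0$ splits off over $A$, and over $A$ the quotient $U/U_0$ is the sum of a free module and $I_A^{\oplus b}$ for some $b$.

The injective hull $kG^{\oplus s}$ of $U/U_0$ has the same $A$-invariants as $U/U_0$. It is therefore also an injective hull over $A$. So the cokernel $Z$ has dimension $b$ and trivial $A$-action, and $U/U_0\cong\Syz(Z)$.

Applying $\dagger$ to $U\to\Syz(Z)$ gives a $kG$-map $Z^*\to U^\dagger$. Over $A$ it is stably split injective, and hence split injective. Its image thus meets $I_AU^\dagger$ trivially, and $Z^*$ injects into $(U^\dagger)_0$. Over $A$, the module $U^\dagger$ has exactly $b$ trivial summands. So $\dim_k(U^\dagger)_0=b$, and $Z^*\cong(U^\dagger)_0$.
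\end{proof}

\begin{definition}
\label{def:tight}
A \emph{tower} for $E/K$ is a chain $\Gb=H_0\supset H_1\supset\cdots\supset H_s=1$ of normal subgroups with $[H_{i-1}:H_i]=p$. Let $\ell_i$ be the jump of $E^{H_i}/E^{H_{i-1}}$, and put $\delta_i=\ell_i/p^i$. We call $\Xb$ \emph{tightly ramified} at $y$ if $\Gb=1$, or if there is a tower with $\ell_1=1$ and
$$\delta_{i+1}\le p(p-1)(\delta_1+\cdots+\delta_i)\qquad\text{for }1\le i<s.$$
\end{definition}

\begin{remark}
\label{rem:tight}
Let $d_{(i)}$ be the invariant $d$ of Notation \ref{not:local} for $E^{H_i}/K$. The inequality above says that $\ell_{i+1}\le p^2d_{(i)}$. Every $p$-group occurs for such an extension, as we show by induction.

Suppose $E_i=E^{H_i}$ has been constructed, with $i\ge1$. It contains an element of trace one with pole order at most $d_{(i)}$. So a cocycle for the next central extension is the coboundary of a cochain $\beta$ with values in $E_i$ and pole order at most $d_{(i)}$. In the same way, $\wp\beta$ is the coboundary of an element $h$ of pole order at most $(p+1)d_{(i)}$. The equation $u^p-u=h$ solves the embedding problem. If it does not define a field, we add $\alpha/x$ to $h$ for a general $\alpha\in k$. In both cases $\ell_{i+1}\le p^2d_{(i)}$. By \cite{Harbater,Katz}, the resulting extension comes from a cover of $\mathbb{P}^1_k$ with one branch point.
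\end{remark}

The next proof uses the approximate additivity of the norm, as in the theory of the field of norms \cite{Wintenberger}. For $0\ne z\in\fa^G$, put $\lambda(z)=(v(z)-v(\fa))/e$.

\begin{proposition}
\label{prop:permutation}
Suppose $q>4$, and let $U_0$ be as in Proposition $\ref{prop:extension}$.
\begin{itemize}
\item[(i)] The module $U_0$ is a direct sum of modules $k[\Gb/H]$ with $H$ normal in $\Gb$.
\item[(ii)] Suppose $\Xb$ is tightly ramified at $y$ and $U_0$ has no summand $k\Gb$. Then $\lambda(z)<1/p^2$ for all non-zero $z\in U_0^G$, and $\dim_kU_0\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $A_1=\ker\chi_1$, which is normal in $G$, and let $E_1=E(u_1)$. Put $\fa_1=\fa\cap E_1$ and $\fa_1'=E_1\cap I_{A_1}\fa$. By (\ref{eq:augment}), $\fa_1'$ is an ideal of $E_1$ of valuation $\mu+O(1)$. Since $\#A_1>2$, neither $I_A$ nor $kA$ has a trivial summand over $A_1$. So Proposition \ref{prop:peripheral} gives $U^{A_1}=U_0\oplus(U\cap\fa_1')$. Projecting, we obtain a $kG$-map $\fa_1/\fa_1'\to U_0$ that is the identity on $U_0$.

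Let $\mathrm{N}:E_1\to E$ be the norm. Let $\fn$ and $\fn'$ consist of the elements of $E$ of valuation at least $p\,v(\fa)$ and $p\,v(\fa_1')$, respectively. For $z,z'\in\fa_1$, the difference $\mathrm{N}(z+z')-\mathrm{N}(z)-\mathrm{N}(z')$ is the trace of an element of valuation at least $p\,v(\fa)$. So its valuation is at least $\kappa'-O(1)$. As $q>4$, we have $\kappa'>p\mu$, and the difference lies in $\fn'$. Hence $\mathrm{N}$ induces an additive $G$-map $\fa_1/\fa_1'\to\fn/\fn'$. It is bijective, since it is bijective on the graded pieces. We obtain an additive $\Gb$-map
\begin{equation}
\label{eq:root}
\fn\to U_0\quad\text{that sends $z^p$ to $z$ for all }z\in U_0.
\end{equation}

Fix a tower, choose $\sigma_i\in H_{i-1}-H_i$, and let $\mathbf{a}=(a_i)\in\{0,\ldots,p-1\}^s$. For an $\mathbb{F}_p\Gb$-module $P$, put $P_s=P$ and $P_{i-1}=((\sigma_i-1)^{a_i}P_i)^{\sigma_i}$. Then $T_{\mathbf{a}}(P)=P_0$ is functorial in $P$. Let $0\ne z\in U_0^G$ and $\lambda=\lambda(z)$. By (\ref{eq:step}), $z\in T_{\mathbf{a}}(\fb)$ if and only if $\sum a_i\delta_i\le\lambda$, and $z^p\in T_{\mathbf{a}}(\fn)$ if and only if $\sum a_i\delta_i\le p\lambda$. So (\ref{eq:root}) shows that
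\begin{equation}
\label{eq:gap}
\textstyle\sum a_i\delta_i\le p\lambda\quad\text{implies}\quad\sum a_i\delta_i\le\lambda.
\end{equation}
Adding one term at a time, we deduce that
\begin{equation}
\label{eq:gap2}
\delta_1,\ldots,\delta_i\le\lambda\quad\text{implies}\quad(p-1)(\delta_1+\cdots+\delta_i)\le\lambda,\quad\text{that is,}\quad z\in\Tr_{\Gb/H_i}(\fb^{H_i}).
\end{equation}

For (i), take a tower that refines the ramification filtration. Then $\ell_1\le\cdots\le\ell_s$, so $\delta_{i-1}\le p\delta_i$. Let $P$ be an indecomposable summand of $U_0$, and let $i$ be minimal such that $H_i$ acts trivially on $P$. If $i=0$, then $P\cong k$. Otherwise $(\sigma_i-1)P$ is a non-zero submodule, and we choose a non-zero invariant $z$ in it. Then $\delta_i\le\lambda(z)$. By (\ref{eq:gap}) and descending induction, $\delta_1,\ldots,\delta_i\le\lambda(z)$. Since $P$ is a summand of $\fb$, (\ref{eq:gap2}) gives $\Tr_{\Gb/H_i}P\ne0$. Hence $P\cong k[\Gb/H_i]$. Note that $\lambda(z)\ge\delta_1\ge1/p$ in this case.

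For (ii), take a tower as in Definition \ref{def:tight}. If $\lambda(z)\ge1/p^2$, then (\ref{eq:gap}) and (\ref{eq:gap2}) give $\delta_i\le\lambda(z)$ for $i=1,\ldots,s$ in turn. Then $\Tr_{\Gb}U_0\ne0$, contrary to the hypothesis. So $\lambda(z)<1/p^2$. By the previous paragraph, $\Gb$ acts trivially on $U_0$. Since the values of $\lambda$ differ by integers, $\dim_kU_0\le1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Choose $c$ as in Proposition \ref{prop:open}, for all $y\in\Ybr$ at once. If the $m_y$ are large, then $\FF(D)\to\bigoplus_y\FF_{m_y}/x^c\FF_{m_y}$ is surjective by Riemann--Roch. Hence the elements of a dense open subset of $\FF(D)$ are $c$-general at every $y$. For such $f$, Remark \ref{rem:sizes} shows that $X_f$ is totally ramified over $\Ybr$, and in particular irreducible. By Proposition \ref{prop:global}, it remains to decompose $M(\fa)$ for $\fa=t^{-d}\OO_L$. We drop the subscript $y$.

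Write $M(\fa)$ as a direct sum of indecomposable modules, and let $N$ be the sum of those that are not peripheral. Then $N\ne0$, since $W\ne0$. By Lemma \ref{lem:spread}, each summand of $N$ contributes at least $(\kappa'-\kappa)/c-O(1)$ to the dimension of $\fc/\fc'$, which is $\kappa'-\kappa+O(1)$. If $p$ is odd or $A$ is central, then $N$ is indecomposable by Proposition \ref{prop:giant}. This proves (i). Write the sum of the peripheral summands as $k\Gb^{\oplus a}\oplus I_{G,A}^{\oplus b}\oplus R$, where $R$ has no summand $k\Gb$ or $I_{G,A}$. For dimension reasons, $N$ has no such summand either.

A map $k\Gb^{\oplus s}\to\fa$ is split injective if and only if its composite with $\fa\to\fa/I_A\fa$ is injective on the socle. Hence $a$ is the dimension of the image of $\Tr_{\Gb}\fb$ in $\fa/I_A\fa$. The invariant $d$ of $E/K$ equals $(d-d')/q$. For $\fa=t^{-d}\OO_L$, equations (\ref{eq:trace}) and (\ref{eq:augment}) give
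$$\Tr_{\Gb}\fb=x^{-\lfloor d'/\#G\rfloor}\OO_K,\qquad K\cap I_A\fa=x^{-\lfloor(d-j)/\#G\rfloor}\OO_K.$$
This yields the formula for $a$. Since $(k\Gb)^\dagger=I_{G,A}$, the number $b$ is the multiplicity of $k\Gb$ in $\fa^\dagger=t\OO_L$. For this ideal, the two exponents of $x$ are $1+\lfloor(d-d')/\#G\rfloor$ and $1+\lfloor j/\#G\rfloor$. This yields the formula for $b$.

Apply Proposition \ref{prop:extension} to $R$. Since $R_0$ injects into $R/I_AR$, a summand $k\Gb$ of $R_0$ would split off $R$. Hence $R_0$ has no such summand, and the same holds for $(R^\dagger)_0$. Both modules are therefore summands of the non-free parts of ideals of $E$, viewed as $k\Gb$-modules. There are only finitely many such ideals up to isomorphism. So $\dim_kR$ is bounded, and $R=0$ if $\Gb=1$. This proves (ii).

The first statement of (iii) follows from Propositions \ref{prop:extension} and \ref{prop:permutation}(i). For the ideal $t\OO_L$, all values of $\lambda$ are at least $1-1/\#G$. So in the tightly ramified case, Proposition \ref{prop:permutation}(ii) gives $(R^\dagger)_0=0$, and $R=R_0$ has dimension at most one.
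\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:elementary}$]
Take $A=G$ in Theorem \ref{thm:main}. Shrink the open set so that, at each $y$, the coefficients of $x^{-m_y}$ in $f_1,\ldots,f_n$ are linearly independent over $\mathbb{F}_p$. Then $m_y$ is the only jump, so $j_y=m_y$ and $d_y=d_y'=(q-1)m_y$. This gives $a_y$ and $b_y$. The dimension of $N_y$ follows from Proposition \ref{prop:global}.
\end{proof}

\begin{example}
\label{ex:klein}
Let $p=n=2$ and $Y=\mathbb{P}^1_k$. A general cover has $\delta_y=1$ in the notation of \cite{BC}. Theorem \ref{thm:elementary} then agrees with \cite[Theorem 3.7]{BC}. The module $I_G$ is called $M_{3,1}$ there, and $N_y$ is the module $N_{2\ell_y,\lambda_y}$ with $\ell_y=\lfloor(2m_y+3)/4\rfloor-\lfloor(m_y+3)/4\rfloor$.
\end{example}

\begin{example}
\label{ex:explicit}
Let $p$ be odd, let $\alpha\in k-\mathbb{F}_p$, and let $m\not\equiv0,1\pmod p$. Consider the $\mathbb{Z}/p\times\mathbb{Z}/p$-cover $X$ of the projective $s$-line given by
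$$u_1^p-u_1=\alpha s^m+s^{m-1},\qquad u_2^p-u_2=s^m.$$
With $x=1/s$, we have $\gamma=\alpha+\frac{m-1}{m}x$. So $\theta$ is a uniformizer and $f$ is $2$-general. For large $m$, the proofs above give
$$\HH^0(X,\Omega_{X/k})\cong N\oplus k^{\oplus(\lceil2m/p^2\rceil-\lceil m/p^2\rceil)}\oplus I_G^{\oplus\lfloor m/p^2\rfloor}$$
with $N$ indecomposable. Deleting the term $s^{m-1}$ does not change the ramification groups. The result is one of the curves studied in \cite{G3}, for which all indecomposable summands have dimension less than $p^2$.
\end{example}

\section{Appendix: Representations of $p$-groups in characteristic $p$}
\label{s:rep}

Let $H$ be a finite $p$-group. The following facts are standard; see \cite{Benson} and \cite[Chapter XII]{CE}.

\begin{remark}
\label{rem:free}
For $kH$-modules of any dimension, the properties of being free, projective and injective coincide. In a module $V$, elements whose traces form a basis of $\Tr_HV$ generate a free summand. A complement $M$ has no free summand, and it satisfies $\Tr_HM=0$ and $M^H\cong\hat\HH^0(H,V)$. If this space is finite dimensional, then so is $M$.

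For such $M$, the endomorphisms that factor through a free module lie in the radical of $\mathrm{End}_{kH}(M)$. Hence a map from $M$ that is split injective in the stable category is split injective. If it is a stable isomorphism, its cokernel is free.
\end{remark}

\begin{nota}
\label{not:dagger}
For a finite dimensional module $U$, let $\Syz(U)$ be the kernel of a projective cover of $U$, and put $U^\dagger=\Syz(U^*)$. This is a duality on the stable category, and $k[H/H']^\dagger\cong I_{H,H'}$. The projective cover of $U^*$ has rank $\dim_kU^H$, so
\begin{equation}
\label{eq:dimdagger}
\dim_kU+\dim_kU^\dagger=\#H\cdot\dim_kU^H.
\end{equation}
For every module $V$, there are natural isomorphisms $\hat\HH^{-1}(H,V^*)\cong\hat\HH^0(H,V)^*$ and $\mathrm{Ext}^1_{kH}(I_H,V)\cong\HH^2(H,V)$. The second is compatible with restriction to subgroups.
\end{nota}

\begin{nota}
\label{not:cohomology}
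Let $\Delta(S,T)\in\mathbb{F}_p[S,T]$ be the reduction of $((S+T)^p-S^p-T^p)/p$. It satisfies
\begin{equation}
\label{eq:witt}
\Delta(u+S,T)-\Delta(u,S+T)+\Delta(u,S)=\Delta(S,T).
\end{equation}
Let $A$ be elementary abelian, and let $\chi_1,\ldots,\chi_n$ be a basis of $\mathrm{Hom}(A,\mathbb{F}_p)$. These characters form a basis of $\HH^1(A,k)$. Let $\zeta_i\in\HH^2(A,k)$ be the class of $(\sigma,\tau)\mapsto\Delta(\chi_i(\sigma),\chi_i(\tau))$. Up to sign it is the Bockstein class of $\chi_i$, and it is inflated from a generator of $\HH^2(A/\ker\chi_i,k)$.

If $p$ is odd, then $\HH^2(A,k)=\bigoplus_ik\zeta_i\oplus\mathcal{N}$, where $\mathcal{N}$ is spanned by the products $\chi_i\chi_j$. If $p=2$, then $\HH^2(A,k)$ is the space of quadratic forms in the $\chi_i$, we have $\zeta_i=\chi_i^2$, and we put $\mathcal{N}=0$. In both cases, $\mathcal{N}$ restricts to zero on every cyclic subgroup.
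\end{nota}

\begin{thebibliography}{99}

\bibitem{Benson} D.~J. Benson, \emph{Representations and cohomology I}, Cambridge University Press, 1991.

\bibitem{BB} F.~M. Bleher and M.~Bustos Gonzalez, Holomorphic differentials of alternating four covers, arXiv:2510.15743.

\bibitem{BC} F.~M. Bleher and N.~Camacho, Holomorphic differentials of Klein four covers, \emph{J. Pure Appl. Algebra} 227 (2023), Paper No. 107384.

\bibitem{BCK} F.~M. Bleher, T.~Chinburg and A.~Kontogeorgis, Galois structure of the holomorphic differentials of curves, \emph{J. Number Theory} 216 (2020), 1--68.

\bibitem{BD} V.~M. Bondarenko and Yu.~A. Drozd, The representation type of finite groups, \emph{Zap. Nauchn. Sem. LOMI} 71 (1977), 24--41.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{CW} C.~Chevalley and A.~Weil, \"Uber das Verhalten der Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers, \emph{Abh. Math. Sem. Univ. Hamburg} 10 (1934), 358--361.

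\bibitem{G1} J.~Garnek, $p$-group Galois covers of curves in characteristic $p$, \emph{Trans. Amer. Math. Soc.} 376 (2023), 5857--5897.

\bibitem{G2} J.~Garnek, $p$-group Galois covers of curves in characteristic $p$. II, \emph{Doc. Math.} 30 (2025), 347--377.

\bibitem{G3} J.~Garnek, Indecomposable direct summands of cohomologies of curves, arXiv:2410.03319.

\bibitem{Gorenstein} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{Harbater} D.~Harbater, Moduli of $p$-covers of curves, \emph{Comm. Algebra} 8 (1980), 1095--1122.

\bibitem{Hecke} E.~Hecke, \"Uber ein Fundamentalproblem aus der Theorie der elliptischen Modulfunktionen, \emph{Abh. Math. Sem. Univ. Hamburg} 6 (1928), 235--257.

\bibitem{Kani} E.~Kani, The Galois-module structure of the space of holomorphic differentials of a curve, \emph{J. Reine Angew. Math.} 367 (1986), 187--206.

\bibitem{Katz} N.~M. Katz, Local-to-global extensions of representations of fundamental groups, \emph{Ann. Inst. Fourier} 36 (1986), 69--106.

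\bibitem{Kock} B.~K\"ock, Galois structure of Zariski cohomology for weakly ramified covers of curves, \emph{Amer. J. Math.} 126 (2004), 1085--1107.

\bibitem{Maranda} J.-M. Maranda, On $\mathfrak{P}$-adic integral representations of finite groups, \emph{Canad. J. Math.} 5 (1953), 344--355.

\bibitem{Nakajima} S.~Nakajima, Galois module structure of cohomology groups for tamely ramified coverings of algebraic varieties, \emph{J. Number Theory} 22 (1986), 115--123.

\bibitem{RVM} M.~Rzedowski-Calder\'on, G.~Villa-Salvador and M.~L. Madan, Galois module structure of holomorphic differentials in characteristic $p$, \emph{Arch. Math.} 66 (1996), 150--156.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{VM} R.~C. Valentini and M.~L. Madan, Automorphisms and holomorphic differentials in characteristic $p$, \emph{J. Number Theory} 13 (1981), 106--115.

\bibitem{Wintenberger} J.-P. Wintenberger, Le corps des normes de certaines extensions infinies de corps locaux; applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 59--89.

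\bibitem{WS} Q.~Wu and R.~Scheidler, The ramification groups and different of a compositum of Artin--Schreier extensions, \emph{Int. J. Number Theory} 6 (2010), 1541--1564.

\end{thebibliography}

\end{document}
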